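\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\epsilon}
\newcommand{\qi}{\mathbf i}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[Moduli spaces of metrics on real projective spaces]{The moduli space of metrics of positive intermediate Ricci curvature on real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq5$ the moduli space of Ricci positive metrics on $\R P^n$ has infinitely many path components. The same holds for positive $k$th intermediate Ricci curvature for all $k\geq 4$, a bound independent of $n$, and for lens spaces of large dimension whose fundamental group has even order. The metrics are almost nonnegatively curved and come from twisting a linear $\SO(3)$ action near one orbit. An equivariant $\eta$ invariant separates the components.
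\end{abstract}

\maketitle

\section{Introduction}

Spherical space forms are the basic examples of positive curvature, and it is natural to ask how many essentially different positively curved geometries they carry. A metric on an $n$-manifold has \emph{positive $k$th intermediate Ricci curvature}, written $\Ric_k>0$, if
\[\sec(v,e_1)+\dots+\sec(v,e_k)>0\]
for all orthonormal $v,e_1,\dots,e_k$. The condition weakens as $k$ grows, from positive sectional curvature at $k=1$ to positive Ricci curvature at $k=n-1$. For a closed manifold $M$, let $\mathfrak R_{\Ric_k>0}(M)$ be the space of such metrics with the smooth topology, and let
\[\mathfrak M_{\Ric_k>0}(M)=\mathfrak R_{\Ric_k>0}(M)/\mathrm{Diff}(M).\]

For scalar curvature, Botvinnik and Gilkey \cite{BG96} showed that non-simply connected space forms of dimension at least five have moduli spaces with infinitely many components; see also \cite{Re19}. The results we know for stronger conditions concern odd dimensions. The moduli spaces of nonnegatively curved and of Ricci positive metrics have infinitely many components for homotopy $\R P^5$'s \cite{DGA21} and for the orientable non-spin quotients of $S^2\times S^3$ by involutions \cite{GW22}. Wermelinger \cite{We20} treated nonnegative curvature on the $7$-dimensional Milnor projective spaces. For Ricci curvature there are further examples among homotopy spheres of dimension $4i-1$ \cite{Wr11} and homotopy $\R P^{4i+1}$'s \cite{DGA21}. Dessai \cite{De25} gives large classes in all odd dimensions and announces even-dimensional examples. These higher-dimensional constructions rest on plumbing, and the corresponding surgery theorem for $\Ric_k>0$ \cite{RW} needs $k>n/2$. We treat the standard projective space in all dimensions at once, with a fixed value of $k$.

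\begin{main}\label{A}
Let $n\geq5$ and $4\leq k\leq n-1$. Then $\mathfrak M_{\Ric_k>0}(\R P^n)$ has infinitely many path components. For every $\delta>0$, infinitely many of them contain a metric with $\Ric_4>0$ and $\sec\cdot\diam^2>-\delta$.
\end{main}

For even $n$ we have not found this in the literature even for Ricci curvature. Theorem~\ref{A} is the case $\Gamma=\{\pm1\}$ of the following.

\begin{main}\label{B}
Let $\Gamma$ be a cyclic group of even order acting orthogonally on $\R^{n+1}=\C^3\oplus W$, by complex scalars on $\C^3$ and freely on $S^n$. Then the conclusions of Theorem~\ref{A} hold for $S^n/\Gamma$.
\end{main}

By the pigeonhole principle, Theorem~\ref{B} covers every lens space with fundamental group of order $2l\geq 4$ and dimension $n>2\varphi(2l)$, where $\varphi$ is Euler's function. We do not reach sectional curvature. The method says nothing about $k\leq3$ or about $\sec\geq0$.

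In Section~\ref{manifolds} we build manifolds $M_j$ by regluing $S^n/\Gamma$ near one orbit of $\SO(3)$. They are quotients of principal bundles by a second free action, as in \cite{DPR10,Sp16}; equivariant maps were used in a similar way in \cite{ADPR07} to describe exotic involutions of $S^5$ and $S^6$. The metrics are quotients of connection metrics with short fibers. Two ideas here are due to He, Liu and Yau \cite{HLY26}: a concave fiber radius absorbs the curvature of any connection, and the radius may be convex near a fixed point of the group. On $S^n/\Gamma$ the twisting takes place on $S^5/\Gamma$, and no function is strictly concave along its closed geodesics. We therefore make the radius concave only in the normal directions, and then let its slope decay. This costs three nonpositive eigenvalues of the curvature, which is the source of the number four.

In Section~\ref{diffeo} we use surgery theory to show that $M_j$ is diffeomorphic to $S^n/\Gamma$ when $j$ is sufficiently divisible. In Section~\ref{eta} we compute an equivariant $\eta$ invariant by a fixed point formula, following the strategy of \cite{BG96,DGA21,GW22}. It grows linearly with $j$, and Theorem~\ref{B} follows.

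\section{Preliminaries}

Throughout, $\Gamma$ is as in Theorem~\ref{B}, $|\Gamma|=2l$, $m=\dim W=n-5$, and $M=S^n/\Gamma$. The only element of order two in $\Gamma$ is $\tau=-\mathrm{Id}$. If $n$ is even then $l=1$.

\subsection{Diffeomorphism Classification}

Let $H$ be a compact $(n-1)$-manifold with $\pi_1(H)=\Z_2$ and orientation character $w_1$. Let $\mathcal S(H\times I)$ be the smooth structure set relative to the boundary, which is a group under stacking. Recall that $\mathrm{Wh}(\Z_2)=0$. We need the following facts from \cite[Chapters 10, 13A, 14D]{Wa99} and \cite{LdM71}.

\begin{thm}\label{surgery}
Let $n\geq5$.
\begin{enumerate}
\item There is an exact sequence of groups
\[L_{n+1}(\Z_2,w_1)\to\mathcal S(H\times I)\to[H\times I/\partial,\mathrm{G/O}].\]
\item $L_{n+1}(\Z_2,w_1)$ is finite unless $n\equiv3\bmod4$ and $w_1=0$.
\item Let $n\equiv3\bmod 4$ and $y\in L_{n+1}(\Z_2)$. Suppose that the action of $y$ on $\R P^n$ gives a manifold whose double cover contains an invariant homotopy sphere of codimension one, so that its Browder--Livesay invariant vanishes. Then $y$ comes from $L_{n+1}(1)$. Such elements act by connected sum with homotopy spheres, so their images in $\mathcal S(H\times I)$ have finite order.
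\end{enumerate}
\end{thm}

Let $f$ be a diffeomorphism of $H$ which is the identity near $\partial H$. A homotopy from the identity to $f$, constant near $\partial H$, defines an element $x\in\mathcal S(H\times I)$. If $x^a$ is trivial, then $f^a$ is pseudo-isotopic to the identity relative to $\partial H$. In that case, cutting a manifold along a two-sided copy of $H$ and regluing by a power of $f^a$ does not change its diffeomorphism type.

\subsection{Equivariant $\eta$ Invariants}

Let $Z$ be a closed odd-dimensional spin manifold, and let $\gamma$ be an orientation preserving isometry of finite order with a lift $\hat\gamma$ to the spin structure. We write $\eta_{\hat\gamma}(Z)$ for the value at $s=0$ of
\[\sum_{\lambda\neq0}\operatorname{sign}(\lambda)\,|\lambda|^{-s}\operatorname{tr}(\hat\gamma|E_\lambda),\]
where $E_\lambda$ runs over the eigenspaces of the Dirac operator. Changing the lift or the orientation changes its sign, and $\eta_{\hat\gamma^{-1}}=\overline{\eta_{\hat\gamma}}$.

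Suppose that $\gamma$ has no fixed points on $Z$, and that these data extend over a compact spin manifold of positive scalar curvature with boundary $Z$ and a product collar. Donnelly's index theorem \cite{Do78} and the Lichnerowicz formula give
\begin{equation}\label{donnelly}
\eta_{\hat\gamma}(Z)=2\sum_N a(N),
\end{equation}
where $N$ runs over the fixed components. If the normal bundle of $N$ is a sum of complex line bundles with Chern classes $x_s$, on which $\gamma$ acts by $e^{i\vartheta_s}$, then \cite[\S III.14]{LM89}
\begin{equation}\label{local}
a(N)=\pm\int_N\hat A(N)\prod_s\Big(2\sinh\frac{x_s+i\vartheta_s}{2}\Big)^{-1}.
\end{equation}

To treat both parities of $n$ together, we use the following convention. If $n$ is odd, put $X'=X$ for any manifold $X$. If $n$ is even, put $X'=X\times S^1$ with the product metric. In this case maps of $X$ are extended by complex conjugation on $S^1$ whenever they reverse orientation, and $S^1$ has the spin structure to which its rotation action lifts. Let $n'=\dim (S^n)'$, which is odd.

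For a metric $g$ of positive scalar curvature on $M$, lift $g$ to $S^n$ and put
\[e(g)=\big|\eta_{\hat\tau}\big((S^n)'\big)\big|.\]

\begin{lem}\label{invariant}
Metrics with $\Ric_k>0$ and different values of $e$ lie in different components of $\mathfrak M_{\Ric_k>0}(M)$.
\end{lem}

\begin{proof}
The number $e(g)$ is an isometry invariant, because $S^n$ has a unique spin structure and $\tau$ is the only deck transformation of order two. A path of metrics of positive scalar curvature, traversed slowly, gives a metric of positive scalar curvature on $M\times I$. Since $\tau$ acts freely, \eqref{donnelly} shows that $e$ is constant along the path. So $e$ descends to a locally constant function on the moduli space.
\end{proof}

The involution $\tau$ extends over $(D^{n+1})'$ with isolated fixed points. At such a point its lift is, up to sign, the Clifford product of an orthonormal basis. Hence
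\begin{equation}\label{square}
\hat\tau^2=(-1)^{(n'+1)/2}.
\end{equation}

\subsection{Connection Metrics}

Let $G=\SO(3)=S^3/\{\pm1\}$, with the metric $g_G$ of curvature one and Lie algebra $\mathfrak g$. Let $P$ be a principal $G$-bundle over a closed manifold with a positively curved metric $h$, and let $K(x)>0$ be the least sectional curvature of $h$ at $x$. Given a connection $\omega$ with curvature $\Omega$ and a function $\phi$ on the base, put
\begin{equation}\label{connmetric}
\tilde g_\ep=h+r^2g_G(\omega,\omega),\qquad r=\ep\, e^{\ep^2\phi}.
\end{equation}
The projection and $r\omega$ identify a tangent space of $P$ isometrically with $T_x\oplus\mathfrak g$, where $T_x$ is the tangent space of the base. For a plane $\sigma$ with orthonormal basis $Y_1+V_1$, $Y_2+V_2$, write
\[\sigma_0=Y_1\wedge Y_2,\qquad \sigma_1=Y_1\otimes V_2-Y_2\otimes V_1,\qquad\sigma_2=V_1\wedge V_2.\]
For a symmetric form $Q$ on $T_x$, let $Q(\sigma_1)=(Q\otimes g_G)(\sigma_1,\sigma_1)$. Where $\omega$ is flat, the metric is locally a warped product, and
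\begin{equation}\label{warped}
\sec(\sigma)=R_h(\sigma_0,\sigma_0)-\frac{(\Hess r)(\sigma_1)}{r}+\frac{1-|\nabla r|^2}{r^2}|\sigma_2|^2 .
\end{equation}
Here $R_h$ is the curvature operator of $h$. The next lemma is a pointwise form of \cite[Proposition 3.1]{HLY26}.

\begin{lem}\label{curv}
There is a constant $c$, depending only on the dimension, such that for small $\ep$
\[\sec(\sigma)\geq\frac K2|\sigma_0|^2+\frac1{2\ep^2}|\sigma_2|^2+\ep^2Q(\sigma_1)-O(\ep^3)\]
uniformly in $\sigma$, where $Q=-\Hess\phi-c\,(|\Omega|^2+|\nabla\Omega|^2/K)\,h$.
\end{lem}

\begin{proof}
For horizontal unit vectors $X,Y,Z,Z'$ and vertical unit vectors $U,V,V'$, the Koszul formula shows that the curvature tensor differs from that of the warped product by the following terms (see \cite[\S3.1]{HLY26}):
\begin{align*}
R(X,Y,Z,Z'):&\quad O(r^2|\Omega|^2),\\
R(X,Y,Z,U):&\quad O(r|\nabla\Omega|+|\nabla r||\Omega|),\\
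R(X,Y,U,V):&\quad \tfrac12\langle[U,V],\Omega(X,Y)\rangle+O(r^2|\Omega|^2),\\
R(X,U,V,Y):&\quad -\tfrac14\langle[U,V],\Omega(X,Y)\rangle+O(r^2|\Omega|^2),\\
R(X,U,V,V'):&\quad O(|\nabla r||\Omega|).
\end{align*}
The purely vertical components agree. Because $\sigma$ is a plane, each of the two bracket terms contributes to $\sec(\sigma)$ a constant multiple of $\langle[V_1,V_2],\Omega(Y_1,Y_2)\rangle$. Also $|\nabla r|=O(\ep^3)$. So $\sec(\sigma)$ differs from the right side of \eqref{warped} by at most a dimensional constant times
\[|\Omega||\sigma_0||\sigma_2|+\ep|\nabla\Omega||\sigma_0||\sigma_1|+\ep^2|\Omega|^2\big(|\sigma_0|^2+|\sigma_1|^2+|\sigma_2|^2\big),\]
up to $O(\ep^3)$. By Young's inequality, the first term costs at most $|\sigma_2|^2/(4\ep^2)+O(\ep^2)|\sigma_0|^2$, and the second at most $K|\sigma_0|^2/4+c\,\ep^2|\nabla\Omega|^2|\sigma_1|^2/K$. Since $(\Hess r)/r=\ep^2\Hess\phi+O(\ep^4)$, the lemma follows.
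\end{proof}

\section{Families of manifolds with $\Ric_4>0$}\label{manifolds}

\subsection{The manifolds}

Let $G$ act on $\C^3=\R^3\otimes\C$ by rotations and trivially on $W$. This action commutes with $\Gamma$. The orbits in $S^5\subset\C^3$ are the level sets of $\zeta=z_1^2+z_2^2+z_3^2$. The action is free where $|\zeta|<1$. The set $S=\{|\zeta|=1\}$ is a submanifold of codimension two in $S^5$, and the orbits in it are $2$-spheres.

The group $\Gamma/\langle\tau\rangle$ acts on the $\zeta$-disc by rotations of order dividing $l$. Choose $\zeta_0\in(0,1)$ so that the chord $\operatorname{Re}\zeta=\zeta_0$ is disjoint from its other translates. Let $D$ be a small open square centered at $\zeta_0$ whose closure lies in $\{|\zeta|<1\}$ and is also disjoint from its other translates. Give $D$ coordinates $(s_1,s_2)\in(-1,1)^2$, with the chord at $s_1=0$.

Let $B\subset W$ be the open unit ball, and identify $S^5\times\bar B$ equivariantly with a tubular neighborhood of $S^5$ in $S^n$. Over $\bar D$, choose a section of the orbit map with values in $\C^2\times\{0\}$. Let $\rho=\operatorname{diag}(-1,-1,1)\in G$, which we regard as the image of the quaternion $\qi$. The part of $S^5\times B$ over $D$ is then
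\[U=G\times D\times B,\qquad \tau(A,s,w)=(A\rho,s,-w),\]
with $G$ acting on the left.

\begin{lem}\label{theta}
For every $m$ there is a smooth map $\theta:(-1,1)\times B\to S^3$, equal to $1$ outside a compact set, such that
\[\theta(s,-w)=\qi\,\theta(s,w)\,\qi^{-1}\]
and the loop $\theta(\cdot,0)$ in the circle $\{e^{\qi\alpha}\}$ has degree $d\neq0$.
\end{lem}

\begin{proof}
For $m=0$ take a loop of degree one. Given $\theta$ for some $m$, consider its class in $\pi_{m+1}(S^3)$. If this class vanishes, a null-homotopy extends $\theta$ to the half space $w_{m+1}\geq0$, and the symmetry defines it on the other half. After equivariant smoothing and rescaling, this is a solution for $m+1$.

If $m\neq2$ the homotopy group is finite, so a pointwise power of $\theta$ is null-homotopic. If $m=2$, let $a\in\pi_3(S^3)=\Z$ be the class of $\theta$, so that $\theta^2$ has class $2a$. Change $\theta^2$ by a map of degree $-a$ in a small ball disjoint from its mirror image, and make the symmetric change in the mirror ball. Both $(s,w)\mapsto(s,-w)$ and conjugation by $\qi$ preserve orientation, so the result has class zero. In all cases $d$ is multiplied by a nonzero integer.
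\end{proof}

Fix such a $\theta$. If $m$ is even, take it to be the restriction of a map as in Lemma~\ref{theta} for $W\oplus\R$. We also write $\theta$ for its image in $G$. On the hypersurface $\{s_1=0\}\subset U$, define
\[f(A,s_2,w)=(A\theta(s_2,w),s_2,w),\qquad\Theta(A,s_2,w)=A\theta(s_2,w)A^{-1}.\]
Then $f$ commutes with $G$ and $\tau$, while $\Theta(Ax)=A\Theta(x)A^{-1}$ and $\Theta(\tau x)=\Theta(x)$. Transport both maps by $\Gamma$ to the $l$ translates of the hypersurface.

For $j\in\Z$, cut $S^n\times G$ along these hypersurfaces and reglue by
\[(x,A')\mapsto(x,\Theta(x)^{-j}A').\]
The result is a principal right $G$-bundle $P_j\to S^n$. It carries commuting actions of $\Gamma$, through the first factor, and of a second copy of $G$, by
\[A\star(x,A')=(Ax,AA').\]
The $\star$ action is free. Put $\Sigma_j=P_j/\star$ and $M_j=\Sigma_j/\Gamma$. The map $(x,A')\mapsto A'^{-1}x$ shows that $\Sigma_j$ is $S^n$ cut along the same hypersurfaces and reglued by $f^j$. In particular $\Gamma$ acts freely on $\Sigma_j$, and $M_0=M$. Let $U_j\subset\Sigma_j$ be the reglued copy of $U$. It is a principal $G$-bundle over $D\times B$.

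\subsection{The metrics}

\begin{prop}\label{metrics}
Let $\mathcal J\subset\Z$ be finite. For all small $\ep$ there are $\Gamma$-invariant metrics $g_j=g_{j,\ep}$ on $\Sigma_j$, $j\in\mathcal J$, with these properties.
\begin{enumerate}
\item $g_j$ has $\Ric_4>0$.
\item $\sec_{g_j}\geq-O(\ep^2)$, and the diameter stays bounded as $\ep\to0$.
\item The metrics $g_j$ coincide outside a fixed compact subset of $\Gamma U_j$. On $\bar U_j$ the metric $g_j$ is $G$-invariant. Its quotient metric and horizontal distribution are independent of $\ep$, and its fiber metrics are $\ep^2p_\ep$ with $p_\ep\to g_G$ smoothly.
\end{enumerate}
\end{prop}

By averaging and a partition of unity, choose a connection on each $P_j$ which is invariant under $\star$ and $\Gamma$ and is the product connection outside a compact subset of $\Gamma U$. The metric $g_j$ will be the quotient of \eqref{connmetric}, for a metric $h$ and a function $\phi$ on $S^n$ that do not depend on $j\in\mathcal J$. If $m=0$, let $h$ be round and $\phi=0$. Until the proof of the proposition, assume $m\geq1$. If $m=1$, all statements about directions tangent to $S^{m-1}$ are void.

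\subsection*{The constants}
Let $t=|w|$. The metrics
\[dt^2+\cos^2(\sqrt\kappa\, t)\,g_{S^5}+R^2\sin^2(t/R)\,g_{S^{m-1}},\qquad 0<\kappa\leq1,\quad R\geq1,\]
on $S^5\times\bar B$ form a precompact family. So there is $b\geq1$ such that
\begin{equation}\label{b}
c\,(|\Omega|^2+2|\nabla\Omega|^2)\leq b
\end{equation}
for all of these metrics and all $j\in\mathcal J$. Put $C=20b$ and $q_0=1/(40C)$.

Since $\int_1^\infty dt/t$ diverges, there are $R\geq2$ and a smooth function $q:[0,\infty)\to[0,2]$, positive for $t>0$, with
\begin{equation}\label{q}
q=t\ \text{ on }[0,1],\qquad tq'\geq-q/4,\qquad q=q_0\ \text{ on }[R,\infty).
\end{equation}
Put $\kappa=1/(100R^2)$ and $\Lambda=C/\kappa$.

\subsection*{The base metric}
Choose a smooth function $u$ on $[0,1]$ with $u'<0$, $u(0)=1$ and $u(x)\leq1-x$, such that
\[u(x)\leq4\kappa^2\ \text{ for }x\geq\kappa^2,\qquad u(x)=\kappa(1-x)\ \text{ for }x\geq1-\kappa.\]
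Let $F$ solve $F''=u'(F^2)F$ with $F(0)=1$ and $F'(0)=0$. Then $F'^2=u(F^2)$. The function $F$ is even, decreases to a first zero $T$ with $F'(T)=-1$, and is odd about $T$. It equals $\cos(\sqrt\kappa\,t)$ on $[0,1]$. Moreover $|F'|\leq2\kappa$ as long as $F\geq\kappa$. Hence $T\geq1/(4\kappa)$, and
\begin{equation}\label{F}
\begin{gathered}
(1-F'^2)/F^2\geq1,\quad F|F'|\leq2\kappa\quad\text{on }[0,T),\\
F\geq1/2,\quad |F'|/F\leq4\kappa\quad\text{on }[0,R+1].
\end{gathered}
\end{equation}
Let $J=R\sin(t/R)$ on $[0,R]$. Extend it to $[0,T]$ so that $J''<0$ on $(0,T]$ and $J$ is even about $T$. Since $x\cot x>1/2$ on $(0,1]$,
\begin{equation}\label{J}
J'/J\geq1/(2t)\quad\text{on }(0,R].
\end{equation}
Then
\[h=dt^2+F^2g_{S^5}+J^2g_{S^{m-1}},\qquad 0\leq t\leq T,\]
is a smooth $G\times\Gamma$-invariant metric on $S^n$, in which $S^5\times\bar B$ is the set $\{t\leq1\}$. Its curvature operator is diagonal, with eigenvalues
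\[-\frac{F''}F,\quad-\frac{J''}J,\quad\frac{1-F'^2}{F^2},\quad\frac{1-J'^2}{J^2},\quad-\frac{F'J'}{FJ}.\]
These are positive, including their limits at $t=0$ and $t=T$. Let $K_0\in(0,1]$ be a lower bound for them. For $t\leq1$ they are at least $\kappa/2$. So by \eqref{b}, the form in Lemma~\ref{curv} satisfies
\begin{equation}\label{Qbound}
Q\geq-\Hess\phi-(b/\kappa)h\ \text{ for }t\leq1,\qquad Q=-\Hess\phi\ \text{ for }t\geq1.
\end{equation}

\subsection*{The fiber radius}
We take $\phi=\phi_1+\psi$. Put $\lambda=\kappa K_0/2$. Let $\chi$ equal $1$ for $t\leq T-2\lambda$ and $0$ for $t\geq T-\lambda$, with $-2/\lambda\leq\chi'\leq0$. Define $\phi_1(t)$ by $\phi_1(0)=0$ and $\phi_1'=-\Lambda q\chi$. The eigenvalues of $\Hess\phi_1$ are
\begin{equation}\label{hess}
\phi_1''\ \text{ on }\partial_t,\qquad\phi_1'F'/F\ \text{ on }TS^5,\qquad\phi_1'J'/J\leq0\ \text{ on }TS^{m-1}.
\end{equation}

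The term $\psi$ is needed only at the singular orbits. Let $\nu$ be the normal bundle of $S$ in $S^5$. For any $\delta_1>0$ there is a $G\times\Gamma$-invariant function $\psi$ on $S^n$ with
\begin{equation}\label{psi}
\begin{gathered}
\Hess\psi\leq\delta_1h\quad\text{everywhere},\\
\Hess\psi\leq\delta_1h-2\Lambda\, h|_\nu\quad\text{at points of $S\times\{t\leq R\}$}.
\end{gathered}
\end{equation}
To construct it, let $\varrho$ be the distance from $S$ in the round $S^5$. Fix $\varrho_1$ so that $\varrho$ is smooth on $\{0<\varrho\leq\varrho_1\}$; there $\Hess\varrho$ is bounded below. Choose $\psi_0(\varrho)$ with $\psi_0'=-2\Lambda\varrho$ on a very short initial interval, and let $\psi_0'\leq0$ return slowly to zero, with $\psi_0=0$ for $\varrho\geq\varrho_1$. Then $|\psi_0|$, $|\psi_0'|$ and the positive part of $\psi_0''$ can be made arbitrarily small. Put $\psi=\beta(t)\psi_0(\varrho)$, where $\beta$ is a fixed cutoff, equal to $1$ on $[0,R]$ and to $0$ beyond $R+1$. Now \eqref{psi} follows from
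\begin{align*}
\Hess_h\psi&=\beta\,\Hess_{S^5}\psi_0+O(|\psi_0|+|\psi_0'|),\\
\Hess_{S^5}\psi_0&=\psi_0''\,d\varrho^2+\psi_0'\Hess\varrho .
\end{align*}

\begin{lem}\label{inner}
Let $\delta_1$ be small. At any point with $t\leq R$, the form $Q$ has positive trace on every $4$-dimensional subspace orthogonal to the $G$-orbit.
\end{lem}

\begin{proof}
The normal space of the orbit meets $TS^5$ in dimension two at principal orbits. At singular orbits it meets $TS^5$ in the sum of $\nu$ and a line. We bound $Q$ below on the normal space by a diagonal form. The trace on a $4$-dimensional subspace is then at least the sum of the four smallest diagonal entries.

Let $t\leq1$. By \eqref{F}, \eqref{J} and \eqref{hess}, the form $-\Hess\phi_1$ is at least $-4\kappa\Lambda$ in the at most three directions in $TS^5$. It is at least $\Lambda/2$ in all other directions. By \eqref{Qbound} and \eqref{psi}, the trace is at least
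\[\frac\Lambda2-12\kappa\Lambda-\frac{4b}\kappa-4\delta_1\geq\frac{3b}{\kappa}-4\delta_1 .\]

Let $1\leq t\leq R$. By \eqref{q}, \eqref{F} and \eqref{J}, the form $-\Hess\phi_1/(\Lambda q)$ is at least $-1/(4t)$ on $\partial_t$, at least $-4\kappa$ on $TS^5$, and at least $1/(2t)$ on $TS^{m-1}$. At a singular orbit, \eqref{psi} and $q\leq 2$ raise the bound on $\nu$ above $1/(2t)$. So at every point $(Q+\delta_1h)/(\Lambda q)$ is bounded below by a diagonal form with one entry $-1/(4t)$, at most two entries $-4\kappa$, and all other entries $1/(2t)$. The trace is at least
\[\Lambda q\Big(\frac1{2t}-\frac1{4t}-8\kappa\Big)-4\delta_1\geq\frac{\Lambda q}{8R}-4\delta_1 .\]
Both bounds are positive for small $\delta_1$.
\end{proof}

Fix $\delta_1<K_0/40$ as in Lemma~\ref{inner}. Now $h$ and $\phi$ are fixed, and only $\ep$ varies. Call a vector in $P_j$ \emph{$\star$-horizontal} if it is $\tilde g_\ep$-orthogonal to the $\star$-orbit.

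For $\xi\in\mathfrak g$, let $\xi^*$ be the action field on $S^n$. It is tangent to $S^5$, and $|\xi^*|\leq2F|\xi|$. The corresponding field of the $\star$ action is $\xi^*+r\mu(\xi)$, where $\mu$ is a linear map at each point of $P_j$, independent of $\ep$. Where the connection is the product connection, $\mu$ is an isometry of $\mathfrak g$. Thus $Y+V$ is $\star$-horizontal exactly when
\begin{equation}\label{star}
h(Y,\xi^*)+r\,g_G(V,\mu(\xi))=0\qquad\text{for all }\xi\in\mathfrak g.
\end{equation}

\begin{lem}\label{outer}
For small $\ep$, all $\star$-horizontal planes over $\{t\geq R\}$ have positive curvature.
\end{lem}

\begin{proof}
Here the connection is the product connection. By \eqref{star}, a $\star$-horizontal vector has the form $Y+\Phi(Y)$, where $\Phi$ is linear, depends only on the $TS^5$ component of $Y$, and has norm at most $2F/r$. So $\sigma_0\neq0$, and $\ep^2\|\Phi\|^2\leq5F^2$ for small $\ep$.

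Let $\alpha$, $\alpha'$ and $\alpha''$ be the components of $\sigma_0$ in $\partial_t\wedge TS^5$, $\Lambda^2TS^5$ and $TS^{m-1}\wedge TS^5$. The components of $\sigma_1$ in $\partial_t\otimes\mathfrak g$, $TS^5\otimes\mathfrak g$ and $TS^{m-1}\otimes\mathfrak g$ are obtained from them by applying $\Phi$ in one slot. Their squared norms are at most
\[\|\Phi\|^2|\alpha|^2,\qquad2\|\Phi\|^2|\alpha'|^2,\qquad\|\Phi\|^2|\alpha''|^2.\]
For small $\ep$ we have $(\Hess r)/r\leq\ep^2(\Hess\phi_1+2\delta_1h)$, and the last term of \eqref{warped} is nonnegative. Since $\phi_1''\geq0$ on $[R,T]$, formulas \eqref{warped} and \eqref{hess} give
\[\sec(\sigma)\geq R_h(\sigma_0,\sigma_0)-5F^2\phi_1''|\alpha|^2-10F|F'||\phi_1'||\alpha'|^2-20\delta_1|\sigma_0|^2 .\]
On the support of $\phi_1''$ we have $F\leq2\lambda$, so $5F^2\phi_1''\leq40\Lambda q_0\lambda=K_0/2$. By \eqref{F},
\[10F|F'||\phi_1'|\leq20\kappa\Lambda q_0=1/2,\]
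while $R_h\geq1$ on $\Lambda^2TS^5$. Hence $\sec(\sigma)\geq(K_0/2-20\delta_1)|\sigma_0|^2>0$. At $t=T$ the same bound holds with $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{metrics}]
The metric $\tilde g_\ep$ is invariant under $\star$, $\Gamma$ and the principal action. Let $g_j$ be its quotient by $\star$. By O'Neill's formula it suffices to bound the curvature of $\star$-horizontal planes from below. Thus (2) follows from Lemma~\ref{curv}.

Suppose that (1) fails for a sequence $\ep\to0$. Then there are orthonormal $\star$-horizontal vectors $v,e_1,\dots,e_4$ such that the planes $\sigma^i=v\wedge e_i$ satisfy $\sum_i\sec(\sigma^i)\leq0$. If $m\geq 1$, they lie over $\{t\leq R\}$ by Lemma~\ref{outer}. Lemma~\ref{curv} gives
\[\sigma_0^i\to0,\qquad\sigma_2^i\to0,\qquad\limsup\sum_iQ(\sigma^i_1)\leq0 .\]
Pass to a subsequence for which the vectors converge to an orthonormal set in $T_xS^n\oplus\mathfrak g$, again denoted by $v,e_1,\dots,e_4$. By \eqref{star}, their components in $T_xS^n$ are orthogonal to the orbit through $x$.

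If the component $Y$ of $v$ in $T_xS^n$ were nonzero, then $\sigma_0^i=0$ would place five independent vectors in the $4$-dimensional space $\R Y\oplus\mathfrak g$. So $v\in\mathfrak g$. Now $\sigma_2^i=0$ and $e_i\perp v$ force $e_i\in T_xS^n$. Therefore $e_1,\dots,e_4$ are orthonormal vectors normal to the orbit, and $\sum_iQ(e_i,e_i)\leq0$. For $m\geq1$ this contradicts Lemma~\ref{inner}. For $m=0$ it is impossible because the orbits have codimension at most three. This proves (1).

The first claim in (3) holds by the choice of connections. The $G$-action on $\bar U_j$ is induced by the principal action on $P_j$. Its horizontal space is the image of the $\omega$-horizontal lifts of the vectors normal to the orbits in $(\bar U,h)$. So this space and the quotient metric do not depend on $\ep$. Finally, $|\xi^*|/|\xi|$ is bounded below on $\bar U$. Hence removing from a vertical vector its component along the $\star$-orbit changes its squared length by a factor $1+O(\ep^2)$, with all derivatives of the error of the same order.
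\end{proof}

\section{Diffeomorphism Types}\label{diffeo}

\begin{lem}\label{types}
There is $p\geq1$ such that $M_j$ is diffeomorphic to $M$ whenever $p$ divides $j$.
\end{lem}

\begin{proof}
Writing $z=x+iy$, the set $\{\operatorname{Re}\zeta=\zeta_0\}\subset S^5$ is $\{|x|^2-|y|^2=\zeta_0\}\cong S^2\times S^2$. Let
\[H=(S^2\times S^2\times\bar B)/\tau .\]
By the choice of $\zeta_0$, this is a two-sided hypersurface of $M$, and also of $\R P^n$. It has fundamental group $\Z_2$. The map $f$ induces a diffeomorphism of $H$ with compact support in
\[Y=(G\times(-1,1)\times B)/\tau,\]
and $M_j$ is $M$ cut along $H$ and reglued by $f^j$. So it is enough to show that a power of $f$ is pseudo-isotopic to the identity relative to $\partial H$.

Suppose first that $m$ is odd. Then $\tau$ reverses the orientation of $B$ and acts trivially on $H^*(G;\Q)$, so $H^*_c(Y;\Q)=0$. Consider the compactly supported maps $\Psi:G\times(-1,1)\times B\to S^3$ with $\Psi\circ\tau=\qi\Psi\qi^{-1}$. Their homotopy classes form a group under pointwise multiplication. By obstruction theory it has a finite filtration by subquotients of the groups $H_c^i(Y;\pi_i(S^3))$, so it is finite. Hence some power $\theta^a$ is null-homotopic through such maps $\Psi_u$. The maps
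\begin{equation}\label{homotopy}
(A,s_2,w)\mapsto(A\,\Psi_u(A,s_2,w),s_2,w)
\end{equation}
commute with $\tau$ and form a homotopy from the identity to $f^a$. This defines $x\in\mathcal S(H\times I)$. The normal invariant of $x$ comes from the group of homotopy classes of compactly supported maps $Y\times\R\to\mathrm{G/O}$. That group is finite, because $H^*_c(Y\times\R;\Q)=0$. So a power of $x$ has trivial normal invariant.

If $m$ is even, apply this argument to $W\oplus\R$. The homotopy \eqref{homotopy} preserves the coordinate $w$. It therefore restricts to $H$, and the normal invariant of the restriction is the restriction of the normal invariant. So again we obtain $x\in\mathcal S(H\times I)$, a power of which has trivial normal invariant.

By Theorem~\ref{surgery}(1), that power is the image of some $y\in L_{n+1}(\Z_2,w_1)$. If $n\not\equiv3\bmod4$, then $y$ has finite order. Let $n\equiv3\bmod4$, so that $m\geq2$. The action of $y$ on $\R P^n$ gives the manifold $\Sigma_j/\tau$ formed with $\Gamma=\{\pm1\}$, for some multiple $j$ of $a$. The same construction for a hyperplane in $W$ gives an invariant hypersurface of $\Sigma_j$. This hypersurface is a homotopy sphere, since \eqref{homotopy} restricts to the hyperplane. Now Theorem~\ref{surgery}(3) applies. In every case $x$ has finite order, and the lemma follows.
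\end{proof}

\section{Computation of the $\eta$ invariants}\label{eta}

We compare $\Sigma_j$ with $\Sigma_0$ by a bordism, whose remaining boundary components are bundles over a sphere. Identify the boundary of $\bar D\times\bar B\times I$ with the unit sphere $S^{m+2}\subset\R^3\oplus W$, on which $\tau$ acts as $-1$ on $W$. Let $X_j\to S^{m+2}$ be the principal $G$-bundle which is $U_j$ over the top face and the product bundle elsewhere. It carries the free involution $\tau$.

Since $\theta$ takes values in $S^3$, the same gluing defines a principal $S^3$-bundle $\hat X_j$ with $X_j=\hat X_j/\{\pm1\}$. Right multiplication by $\qi$ defines a lift $\gamma$ of $\tau$ to $\hat X_j$, and $\gamma^2=-1$. A \emph{standard metric} on $X_j$ is a connection metric with fibers $\ep^2g_G$, for a fixed $\tau$-invariant connection and base metric.

\begin{lem}\label{bordism}
Let $\mathcal J$ be a finite set of multiples of $p$ containing $0$, and let $j\in\mathcal J$. For small $\ep$ there is a simply connected spin bordism $\mathcal W$ from $\Sigma_0\sqcup lX_j$ to $\Sigma_j$ with a free $\Gamma$-action and an invariant metric of positive scalar curvature. This metric is a product near the boundary, and restricts to $g_0$, to $g_j$, and to standard metrics on the $l$ copies of $X_j$.
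\end{lem}

\begin{proof}
Remove from $\bar D\times\bar B\times I$ a small $\tau$-invariant ball around an interior fixed point. What remains is a collar of the boundary, and we extend $X_j$ over it. In $\Sigma_0\times I$, replace $U\times I$ and its translates by copies of this bundle. Call the result $\mathcal W$.

Up to homotopy, $\mathcal W$ is $\Sigma_0$ with $l$ copies of $X_j$ attached along the translates of $U$. The inclusion of a fiber is surjective on $\pi_1(X_j)$, so $\mathcal W$ is simply connected. As a principal bundle over a sphere, $X_j$ is stably parallelizable. The double cover $\hat X_j$ shows that $H^1(X_j;\Z_2)\to H^1(U;\Z_2)$ is onto. So $X_j$ has a spin structure agreeing on $U$ with that of $\Sigma_0$, and $\mathcal W$ is spin.

Outside the inserted pieces use the product of $g_0$ with the interval. On an inserted piece, a $G$-invariant metric consists of a base metric, a connection and a family of fiber metrics. By Proposition~\ref{metrics}(3) and a partition of unity, we can choose these $\tau$-invariantly, with the required product form near the boundary. We can also arrange that the first two are independent of $\ep$ and that the third is $\ep^2p_\ep$ with $p_\ep\to g_G$ smoothly. By O'Neill's formulas the scalar curvature there is $6\ep^{-2}(1+o(1))$.
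\end{proof}

Choose a lift $\hat\tau$ on $\mathcal W'$. It satisfies \eqref{square}, because $\mathcal W'$ is connected. Give $X_j'$ the induced spin structure and lift.

\begin{lem}\label{etaX}
There is $c_n>0$, depending only on $n$, such that $|\eta_{\hat\tau}(X_j')|=c_n|jd|$ for small $\ep$.
\end{lem}

\begin{proof}
Let $E\to S^{m+2}$ be the quaternionic line bundle with sphere bundle $\hat X_j$. Its disc bundle is spin. Since $\hat X_j$ is simply connected, the spin structure pulled back from $X_j$ extends over it. Give the fibers an $\mathrm O(4)$-invariant metric of positive scalar curvature which is a product near the boundary sphere of radius $\ep$, obtained by scaling a fixed one. For small $\ep$ the resulting connection metric has positive scalar curvature. It is $\gamma$-invariant and extends the lift of the standard metric. Let $\hat\gamma$ be the lift of $\gamma$ which induces $\hat\tau$.

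The fixed set of $\gamma$ is the zero section over $S^2\subset\R^3$. Over this sphere the gluing map is right multiplication by a loop of degree $jd$ in $\{e^{\qi\alpha}\}$. So $E|_{S^2}$ is the sum of two complex line bundles with the same Chern class $x$, where $\langle x,[S^2]\rangle=\pm jd$, and $\gamma$ acts on both by $i$. The rest of the normal bundle is trivial, and $\gamma$ acts on it by $-1$. Since
\[\Big(2\sinh\frac{x+i\pi/2}{2}\Big)^{-2}=(2i\sinh x-2)^{-1}=-\tfrac12(1+ix)\]
on $S^2$, formula \eqref{local} gives
\[a(S^2)=\pm(2i)^{-(n'-5)/2}\,\frac i2\,jd .\]

If $n$ is even, there are two fixed spheres, one over each of $\pm1\in S^1$. Their contributions are equal. Indeed, the lifted rotations $R_\vartheta$ of $S^1$ satisfy $\hat\gamma R_\vartheta\hat\gamma^{-1}=R_{-\vartheta}$ and $R_\pi=R_{-\pi}$. So $R_\pi$ commutes with $\hat\gamma$, and it exchanges the two spheres. In both parities, \eqref{donnelly} now gives
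\begin{equation}\label{value}
\eta_{\hat\gamma}(\hat X_j')=\pm\, i^{(7-n')/2}c_n\,jd,
\end{equation}
where $c_n=2^{(5-n')/2}$ for odd $n$, and $c_n$ is twice this for even $n$.

The spinors on $X_j'$ are the spinors on $\hat X_j'$ invariant under a lift $\hat c$ of the deck transformation with $\hat c^2=1$. We have $\hat\gamma^2=\hat\tau^2\hat c$, and hence $\hat\gamma\hat c=\hat\tau^2\hat\gamma^{-1}$. Therefore
\[\eta_{\hat\tau}(X_j')=\tfrac12\big(\eta_{\hat\gamma}+\eta_{\hat\gamma\hat c}\big)(\hat X'_j)=\tfrac12\Big(\eta_{\hat\gamma}(\hat X'_j)+(-1)^{(n'+1)/2}\,\overline{\eta_{\hat\gamma}(\hat X'_j)}\Big).\]
The integers $(7-n')/2$ and $(n'+1)/2$ have the same parity. By \eqref{value} the two summands are equal, and the lemma follows.
\end{proof}

We now prove Theorem~\ref{B}. Fix $N\geq1$ and $\delta>0$, and let $\mathcal J=\{0,p,2p,\dots,Np\}$. Take $\ep$ so small that Proposition~\ref{metrics} and Lemmas~\ref{bordism} and~\ref{etaX} apply for all $j\in\mathcal J$, and that $\sec\cdot\diam^2>-\delta$. By Lemma~\ref{types} we may regard each $g_j$ as a metric on $M$. It has $\Ric_k>0$ for all $4\leq k\leq n-1$.

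The involution $\tau$ acts freely on $\mathcal W'$, so by \eqref{donnelly} the $\eta$ invariants of its boundary components add up to zero. The $l$ copies of $X_j$ contribute equally. Indeed, if $l>1$ then $\Gamma$ permutes them by orientation preserving isometries, and the lifts of a cyclic group commute with one another. Thus
\[\big|\eta_{\hat\tau}(\Sigma_j')-\eta_{\hat\tau}(\Sigma_0')\big|=l\,c_n|d|\,j .\]
Since $\overline{\eta_{\hat\tau}}=\hat\tau^2\eta_{\hat\tau}$, the two invariants are both real or both imaginary. So $l\,c_n|d|\,j$ equals either $|e(g_j)-e(g_0)|$ or $e(g_j)+e(g_0)$. Each value of $e$ is therefore taken by at most two of the metrics $g_j$ with $j>0$.

By Lemma~\ref{invariant}, these metrics represent at least $N/2$ path components of $\mathfrak M_{\Ric_k>0}(M)$. As $N$ is arbitrary, this proves Theorem~\ref{B}, and with it Theorem~\ref{A}. \qed

\end{document}
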